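\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pv}{{\rm p.v.}\!}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\sect}[1]{\vskip .4cm\noindent{\bf #1}\par\nobreak\vskip .3cm}

\begin{document}

\begin{titlepage}
\begin{center}
\Large\bf
Mixed Condensates and the Operator Master Field\\
in $QCD_2(N\rightarrow\infty)$.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
We calculate the mixed vacuum condensates $\la\bar q\,\Sigma^n q\ra$,
$\Sigma=\frac{i}{2}g\epsilon_{\mu\nu}G_{\mu\nu}\gamma_5$, of the 't Hooft
model for all $n$ and for any quark mass $m$. Their generating function is
found in closed form. The condensates do not factorize and are all finite
in the chiral limit, whereas the factorized formula of Chibisov and
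Zhitnitsky grows like $m^{-n}$. For $n=1$ the pole is cancelled by an
anomalous term:
$$
\la\bar q\,\Sigma\, q\ra=-\frac{g^2}{2m}\left[\la\bar qq\ra^2-
\frac{N^2}{12}\left(\frac{g^2N}{\pi}+m^2\right)\right].
$$
This is the first of an infinite set of exact quadratic relations. The master
field behind them is a bounded operator with a continuous spectrum.

We also find the $x^2$ term of the nonlocal quark condensate, and check it
against the equal-time gap equation.
\end{abstract}
\end{titlepage}

\sect{1. Introduction}

This paper is about the higher-dimensional quark condensates of
two-dimensional QCD. Such operators are singular, and formal manipulations
with them can lose finite terms. We therefore keep the quark fields apart,
join them by a Wilson line, solve the resulting problem at all distances, and
take the local limit at the end.

The model was solved by 't Hooft \cite{Hooft} in the limit
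\begin{equation}\label{limit}
N\rightarrow\infty,\qquad m_0^2\equiv\frac{g^2N}{\pi}\ \ \mbox{and}\ \ m
\ \ \mbox{fixed},
\end{equation}
and its amplitudes and equal-time formulation were worked out soon afterwards
\cite{CCG,BSW,BG}. The vacuum came next. Zhitnitsky \cite{ARZ} showed that
$\la\bar qq\ra=-Nm_0/\sqrt{12}$ when $m\rightarrow0$ is taken after
(\ref{limit}), and Burkardt \cite{Burk} found $\la\bar qq\ra$ for any $m$.
Chibisov and Zhitnitsky \cite{CZ} then considered the mixed condensates.
From the Gauss law and large $N$ factorization, without a regulator, they
obtained for light quarks
\begin{equation}\label{CZ}
\la\bar q(D^2)^nq\ra=\la\bar q\,\Sigma^nq\ra=
\left(-\frac{g^2\la\bar qq\ra}{2m}\right)^{n}\la\bar qq\ra,\qquad
\Sigma\equiv\frac i2\,g\epsilon_{\mu\nu}G_{\mu\nu}\gamma_5,
\end{equation}
and read this as the signature of a classical master field. It was noticed in
\cite{Lessons} that (\ref{CZ}) disagrees with the condensates inferred from
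the heavy-light spectrum. The disagreement was ascribed to the asymptotic
nature of the operator expansion.

Much has been learned since. Burkardt and Uraltsev \cite{BU} worked out the
commutator algebra of the static heavy-light Hamiltonian. Burkardt, Lenz and
Thies \cite{BLT} recovered $\la\bar qq\ra$ from the short-time evolution of the
same system; theirs is the work closest to ours in method. Sazdjian
\cite{Saz} obtained a spectral series for the gauge invariant quark
propagator. The integrable structure discovered by Fateev, Lukyanov and
Zamolodchikov \cite{FLZ} is under active study \cite{LSS}, and has recently
given $\la\bar qq\ra$ and $\la\bar qi\gamma_5q\ra$ in a background electric
field \cite{AKM}. As far as we know, however, (\ref{CZ}) has remained the only
explicit formula for the mixed condensates at general $n$.

The question matters outside the model. In four dimensions the mixed condensate
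fixes the average virtuality of vacuum quarks, and the higher ones fix the
shape of the nonlocal condensate used in sum rules for hadron wave functions
\cite{MR}. They have to be modelled, often by factorization. In $QCD_2$ this
assumption can be tested.

Our subject is the calculation of all the condensates
$\la\bar q(D^2)^k\Sigma^nq\ra$ at any quark mass. The dynamical input is the
standard planar light-cone Hamiltonian with a static source, eq.~(\ref{Pi})
below. The {\bf key point} is that $\Sigma$ and $D^2$ are invariant under
boosts. The Mellin transformation used for $\la\bar qq\ra$ in
\cite{Burk,BLT} therefore diagonalizes them too.

The plan is the following. Sect.2 sets up the heavy-light problem and recovers
the chiral condensate. Sect.3 contains the main result, eq.~(\ref{main}), and
its comparison with (\ref{CZ}). In Sect.4 we pass to the straight Wilson line
and test the answer in the equal-time formulation. Sect.5 is the conclusion.

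\sect{2. The heavy-light system and the chiral condensate.}

We use $x^\pm=(x^0\pm x^1)/2$, $D_\mu=\partial_\mu-igA_\mu$ and
$D_\pm=D_0\pm D_1$. In chiral components
\begin{equation}\label{Dirac}
iD_+q_R=mq_L,\qquad iD_-q_L=mq_R,\qquad
\bar qq=q_R^\dagger q_L+q_L^\dagger q_R .
\end{equation}
Let $[x,y]$ be the straight Wilson line from $y$ to $x$, and $P_\mu$ the total
momentum. Differentiation along the line gives \cite{BLT}
\begin{equation}\label{line}
e^{-ix\cdot P}[x,0]=e^{-ix\cdot\Pi},\qquad \Pi_\mu=P_\mu-gA_\mu(0).
\end{equation}
The operators $\Pi_\mu$ act on states with one open color index, such as
$q(0)|0\ra$. On these states $D_\mu$ is represented by $i\Pi_\mu$.

In the gauge $A_-=0$ the state $q(0)|0\ra$ contains one antiquark. The field
$gA_+(0)$ either scatters it, with an amplitude of order $g^2N$, or creates an
additional meson, with an amplitude of order $g^2\sqrt N\rightarrow0$. In the
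limit (\ref{limit}) we thus stay in the space $L^2(0,\infty)$ of antiquark wave
functions $\phi(p)$, where \cite{BU,BLT}
\begin{equation}\label{Pi}
\Pi_-\phi=p\,\phi,\qquad
\Pi_+\phi=\frac{m^2-m_0^2}{p}\,\phi-m_0^2\ \pv\int_0^\infty
\frac{\phi(k)\,dk}{(p-k)^2}.
\end{equation}
Both operators are positive. The second carries 't Hooft's boundary condition
$\phi\sim p^\beta$ at $p\rightarrow0$, where $\pm\beta$ are the zeros in
$|\re z|<1$ of
\begin{equation}\label{f}
f(z)=m^2+m_0^2\,(\pi z\cot\pi z-1).
\end{equation}
Canonical normalization and the constraint in (\ref{Dirac}) give the wave
functions $v_R/\sqrt{4\pi}$ for $q_R(0)|0\ra$ and $-v_L/\sqrt{4\pi}$ for
$q_L(0)|0\ra$, where
\begin{equation}
v_R(p)=1,\qquad v_L(p)=m/p .
\end{equation}

These functions are not normalizable, so the fields must be separated. We join
them by two light-like segments which meet at the point $y^+=x^+$, $y^-=0$.
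At the corner we insert a local scalar operator $\Phi$; derivatives in $\Phi$
act on everything to their right, translated rigidly. By (\ref{line}),
\begin{align}
\la\bar q\,\Phi\,q\ra_x&\equiv
2\,\la0|q_R^\dagger(x)[x,y]\,\Phi(y)\,[y,0]q_L(0)|0\ra\nonumber\\
&=-\frac N{2\pi}\,\la v_R|e^{-a\Pi_-}\,\Phi\,e^{-b\Pi_+}|v_L\ra,
\qquad a=ix^-,\quad b=ix^+ .\label{def}
\end{align}
The factor 2 accounts for the term $q_L^\dagger\ldots q_R$ taken on the mirror
path, which is equal by parity. We continue to $a,b>0$ and put
$\xi=ab=-x^2/4$. The usual straight path will be treated in Sect.4.

The state on the left of (\ref{def}) is simply $e_a(p)\equiv e^{-ap}$. To find
the state on the right we use the Mellin method of \cite{BSW,Burk,BLT}. The
integral $\pv\int_0^\infty t^{z-1}dt/(1-t)=\pi\cot\pi z$ implies
\begin{equation}\label{power}
\Pi_+\,p^{z}=f(z)\,p^{z-1},\qquad |\re z|<1,
\end{equation}
so the evolution reduces to a first order difference equation. Those papers
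solve it by an infinite product. An integral form suits us better. Since
$f(i\nu)\geq m^2$ for real $\nu$, we may define, for $0<\re z<1$,
\begin{align}
\log F(z)&=\frac12\int_{-\infty}^{\infty}d\nu\,K(z,\nu)\log f(i\nu),
\label{F}\\
K(z,\nu)&=\frac{\sin2\pi z}{\cosh2\pi\nu-\cos2\pi z}
=\frac{\cot\pi(z-i\nu)+\cot\pi(z+i\nu)}2 .\nonumber
\end{align}

Let us list the properties of $F$. As $z$ tends to $i\omega$ or to $1+i\omega$
from inside the strip, the poles of $K$ contribute $+\frac12\log f(i\omega)$ or
$-\frac12\log f(i\omega)$ to $\log F$. The principal value parts are equal at
the two edges and vanish at $\omega=0$. Also $K(1-z,\nu)=-K(z,\nu)$. Hence
\begin{equation}\label{Frel}
F(z)=f(z)F(z+1),\qquad F(0)=m,\qquad F(z)F(1-z)=1,
\end{equation}
and, combining the first relation with the last,
\begin{equation}\label{refl}
F(z)F(-z)=f(z).
\end{equation}
The first relation in (\ref{Frel}) continues $F$ to a meromorphic function. It
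is regular for $-1<\re z<1+\beta$, and its only poles in the left half plane
are at the negative integers. On the line $\re z=\frac12$ the kernel is
imaginary, so $|F|=1$ there. Finally, for $0<t<1$,
$$
\log|F(t+i\omega)|=\frac12\int d\nu\,K(t,\nu)\log f(i\omega+i\nu),\qquad
\int d\nu\,K(t,\nu)=1-2t .
$$
Thus $F$ grows at most like a power in the imaginary direction. The
$\Gamma$ functions will then justify all the shifts of contours below.

Now consider
\begin{equation}\label{chi}
\chi_b(p)=\int_{\re z=1/2}\frac{dz}{2\pi i}\,\Gamma(z)F(z)\,b^{-z}p^{z-1}.
\end{equation}
Move the contour to $\re z=1$, apply (\ref{power}), and substitute
$z\rightarrow z+1$. Since $\Gamma(z+1)F(z+1)f(z)=z\Gamma(z)F(z)$ is regular at
$z=0$, the contour can be moved back, and $\Pi_+\chi_b=-\partial_b\chi_b$.
The first pole on the right gives $\chi_b\sim p^\beta$ at small $p$. The pole
at $z=0$ shows that $p\chi_b$, a bounded function of $p/b$, tends to $m$ as
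$b\rightarrow0$. So $\chi_b$ obeys the evolution equation, the boundary
condition and the initial condition: $\chi_b=e^{-b\Pi_+}v_L$.

The function $F$ also provides the parity transformation, which is hidden on
the light cone. The powers $p^{-z}$ with $\re z=\frac12$ form a complete
orthogonal set, and we define
\begin{equation}\label{U}
U\,p^{-z}=F(z)\,p^{z-1}.
\end{equation}
This operator is unitary, $U^2=1$, and $Ue_b=\chi_b$. The $e_b$ span a dense
set and $Ue^{-b'\Pi_-}e_b=\chi_{b+b'}=e^{-b'\Pi_+}Ue_b$. Therefore
$U\Pi_-U=\Pi_+$. Letting $b\rightarrow0$ we also get $Uv_R=v_L$.

We can now put $\Phi=1$ in (\ref{def}). The integral over $p$ gives a second
factor $\Gamma(z)$, and at small $\xi$ the double pole at $z=0$ dominates:
\begin{equation}\label{mu}
\la\bar qq\ra=-\frac N{2\pi}\left[F'(0)+m\log\mu^2\right],\qquad
\mu^2\equiv\frac{e^{-2\gamma_E}}{\xi}=\frac{4e^{-2\gamma_E}}{-x^2}.
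\end{equation}
To expand $F$ at the origin, rewrite (\ref{F}) for small $z$ as
\begin{equation}\label{Fexp}
\log F(z)=\Big(\frac12-z\Big)\log f(z)+
\frac12\int_{-\infty}^\infty d\nu\,K(z,\nu)\log\frac{f(i\nu)}{f(z)} .
\end{equation}
The logarithm cancels the poles of $K$ at $z=\pm i\nu$. One may therefore
expand under the integral, and every Taylor coefficient of $\log F$ is given
by a convergent one-dimensional integral. The first one yields
\begin{equation}\label{qq}
\la\bar qq\ra=-\frac{Nm}{2\pi}\left[\log\frac{\mu^2}{m^2}+J\right],\qquad
J=\int_0^\infty\!\frac{dy}{\sinh^2y}\log\left[1+\alpha(y\coth y-1)\right],
\end{equation}
with $\alpha=m_0^2/m^2$. The logarithm is the free field term, and the rest is
Burkardt's condensate.\footnote{Put $t=y\coth y$ and $T=1+\alpha(t-1)$.
Integration by parts gives $J=\int(t/y-1)\,dT/T$, while the integral used in
\cite{Burk} is $I=\int dt/(ytT)$. Hence
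$J-\frac{(1-\alpha)^2}{\alpha}I=\int dt\,[\frac1y-\frac\alpha T-
\frac{1-\alpha}{\alpha yt}]=1+\gamma_E-\log\pi\alpha-
\frac{1-\alpha}\alpha\log4$, which is his formula.}

We shall need (\ref{qq}) to first order in $m$. Change to $v=\tanh y$ and
subtract from $J$ the elementary integral
$\int_0^1v^{-2}\log(1+c^2v^2)\,dv=2c\arctan c-\log(1+c^2)$, with
$c^2=\alpha/3$. In the difference the limit $\alpha\rightarrow\infty$ can be
taken under the integral, and
\begin{align}
\la\bar qq\ra&=-\frac{Nm_0}{\sqrt{12}}-\frac{Nm}{2\pi}
\left(\log\frac{\mu^2}{m_0^2}+\kappa\right)+o(m),\label{small}\\
\kappa&=\log3-2+\int_0^1\frac{dv}{v^2}\,
\log\frac{3({\rm artanh}\,v-v)}{v^3}\approx-0.14 .\nonumber
\end{align}

\sect{3. The mixed vacuum condensates.}

Consider first a single insertion of the field strength. As in \cite{CZ}, the
sign of $\Sigma$ is such that $\Sigma=D^2-(\gamma D)^2$. By (\ref{Dirac}), on
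the component $q_L$ it equals $\frac12[D_-,D_+]$. In (\ref{def}) it is
therefore represented by
\begin{equation}\label{E}
E=\frac12[\Pi_+,\Pi_-],\qquad
(E\phi)(p)=\frac{m_0^2}2\ \pv\int_0^\infty\frac{\phi(k)\,dk}{p-k}.
\end{equation}
This is the Gauss law in momentum space. The operator is familiar from the
parity relation of \cite{CCG}, and the commutator appears in \cite{BU}.
Likewise $D^2$ is represented by $-\frac12\{\Pi_+,\Pi_-\}=E-\Pi_+\Pi_-$.
Both are diagonal on the powers which make up (\ref{chi}). For $0<\re z<1$,
\begin{equation}\label{eigen}
E\,p^{z-1}=\sigma\cot\pi z\;p^{z-1},\qquad
D^2p^{z-1}=\left[\sigma\cot\pi z-f(z)\right]p^{z-1},
\end{equation}
where $\sigma=\pi m_0^2/2=g^2N/2$ is the string tension. In particular $E$ is
real and antisymmetric, $\|E\|=\sigma$, and $UEU=-E$.

Any number of insertions can now be made. From (\ref{def}), (\ref{chi}) and
(\ref{eigen}),
\begin{multline}\label{all}
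\la\bar q(D^2)^k\Sigma^nq\ra_x=-\frac N{2\pi}\int_{\re z=1/2}\frac{dz}{2\pi i}\,
\Gamma(z)^2F(z)\,\xi^{-z}\\
\times\left[\sigma\cot\pi z-f(z)\right]^k(\sigma\cot\pi z)^n .
\end{multline}
This holds at every distance. Its short-distance expansion is the sum of the
residues at $z=0,-1,-2,\ldots$, and it converges for all $\xi$. Indeed, a shift
of the contour by $j$ units to the left multiplies $\Gamma^2F\xi^{-z}$ by
$\xi^j\prod_{l=1}^jf(z-l)/(z-l)^2$. On the contour $|f(z-l)|\leq C|z-l|$, so
this factor is at most of order $(C\xi)^j/\Gamma(j+\frac12)$, while the
insertions grow only like a power of $j$.

The pole at $z=-j$ gives $\xi^j$ times a polynomial in $\log\xi$. There are no
power divergences, and only the pole at $z=0$ survives as $x\rightarrow0$.
Its residue is the local condensate at the scale $\mu$ of eq.~(\ref{mu}).
We write it without the subscript $x$, and put
$O_n\equiv\la\bar q\,\Sigma^nq\ra$.

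To evaluate the residue we introduce $u=\tan\pi z$, for which
$$
\Gamma(z)^2\,dz=\frac{\pi^2\,dz}{\sin^2\pi z\;\Gamma(1-z)^2}
=\frac{\pi\,du}{u^2\,\Gamma(1-z)^2}.
$$
With $Z(u)=F(z)\,\xi^{-z}/\Gamma(1-z)^2$ we get
\begin{equation}\label{Dk}
\la\bar q(D^2)^k\Sigma^nq\ra=-\frac N2\Res_{u=0}\ \frac{Z(u)}{u^2}
\left(\frac\sigma u-f\right)^k\left(\frac\sigma u\right)^n .
\end{equation}
For $k=0$ the residue is a single Taylor coefficient of $Z$. Since $Z(0)=m$,
we reach the main result of the paper:
\begin{equation}\label{main}
\boxed{\;m-\frac2N\sum_{n=0}^\infty\frac{\la\bar q\,\Sigma^nq\ra}{\sigma^n}\,
\tan^{n+1}\pi z=\frac{(\mu e^{\gamma_E})^{2z}}{\Gamma(1-z)^2}\,F(z)\;}
\end{equation}
with $F$ given by (\ref{F}) or (\ref{Fexp}). The series converges for
$|\tan\pi z|<1$, $|\re z|<\frac14$, where the right hand side is regular.
Because $f=m^2+m_0^2(u^{-1}\arctan u-1)$, eq.~(\ref{Dk}) expresses every
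condensate with $k>0$ linearly through finitely many $O_n$ and $Nm$. For
example $\la\bar qD^2q\ra=O_1-m^2O_0$, as the equation of motion requires.

Several consequences follow. First, {\bf all the condensates have a finite
chiral limit}. The residue at $z=0$ is the difference of the integrals
(\ref{all}) along $\re z=\frac12$ and $\re z=-\frac12$. On these lines $|F|=1$
and $|F|=|f|$ respectively. Moreover $F$ has a pointwise limit there as
$m\rightarrow0$, since the singularity of $\log f(i\nu)$ at $\nu=0$ is
integrable. Dominated convergence proves the statement.

This rules out (\ref{CZ}) for every $n\geq1$. The conclusion does not depend on
the scheme: a change of ultraviolet regulator adds local operators with
coefficients polynomial in $m$, and cannot produce a pole at $m=0$.

Second, the condensates obey {\bf exact quadratic relations}. By (\ref{refl}),
\begin{align}
Z(u)Z(-u)&=f(z)\left(\frac{\sin\pi z}{\pi z}\right)^2\label{quad}\\
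&=m^2-\frac{m_0^2+m^2}3\,u^2+\frac{14m_0^2+12m^2}{45}\,u^4+\ldots\nonumber
\end{align}
Each $O_n$ with odd $n$ is thus fixed by the lower ones. The terms $u^2$ and
$u^4$ give
\begin{align}
O_1&=-\frac{g^2}{2m}\left[O_0^2-\frac{N^2}{12}(m_0^2+m^2)\right],\label{O1}\\
O_3&=-\frac{g^2}{2m}\left[2O_0O_2-O_1^2+
\frac{N^2\sigma^2}{90}(7m_0^2+6m^2)\right].\label{O3}
\end{align}
The first term in (\ref{O1}) is precisely (\ref{CZ}) for $n=1$. The term with
$m^2$ depends on the scheme. The term with $m_0^2$ is proportional to $1/m$, so
no local counterterm removes it; this is the anomalous term. Eq.~(\ref{CZ}) for
all $n$ would correspond to $Z=m(1+cu)/(1-cu)$ with $c=-O_0/(Nm)$. That function
satisfies (\ref{quad}) with the right hand side replaced by its value at $u=0$.

Third, take $m\rightarrow0$. Since $O_1$ stays finite, the bracket in
(\ref{O1}) must vanish. This gives $\la\bar qq\ra^2=N^2m_0^2/12$, the value
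which was found in \cite{ARZ} from the pion and current algebra. The
coefficient of the anomalous term is thereby confirmed by an independent
calculation. Inserting (\ref{small}) in (\ref{O1}), and using the finiteness of
$O_3$ in (\ref{O3}), we obtain at $m=0$
\begin{equation}\label{chiral}
\frac{O_1}{O_0}=\frac{m_0^2}2\left(\log\frac{\mu^2}{m_0^2}+\kappa\right),
\qquad
\frac{O_2}{O_0}=\frac12\left(\frac{O_1}{O_0}\right)^2-\frac7{15}\,\sigma^2 .
\end{equation}

Fourth, the dependence on the scale is known exactly:
$\partial Z/\partial\log\mu^2=\pi^{-1}Z\arctan u$. For $m\neq0$ and large
$L=\log(\mu^2/m^2)$,
\begin{equation}
O_n\simeq-\frac{Nm}{2\pi}\left(\frac{m_0^2}2\right)^n\frac{L^{n+1}}{(n+1)!}.
\end{equation}
This is $2^n/(n+1)!$ times the right hand side of (\ref{CZ}) evaluated with
$O_0$. For $n\geq2$, then, factorization fails already in the leading
logarithm.

Our last remark concerns the master field. Large $N$ factorization does hold
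for color singlets, and it is what closes the dynamics on the space
(\ref{Pi}). But it makes the field an operator in that space, much as the
master field of the pure gauge theory is an operator \cite{GG}. By
(\ref{eigen}), the electric field $gG_{01}=\pm iE$ has the continuous spectrum
$[-\sigma,\sigma]$, and $v_L$ is not its eigenvector. As an illustration, with
cutoffs $\lambda\ll p\ll\Lambda$ one finds
$Ev_L\simeq\frac12m_0^2\log(p/\lambda)\,v_L$. The number
$-g^2\la\bar qq\ra/2m$ in (\ref{CZ}) is the average of this factor with the
weight $v_Rv_L\,dp$.

\sect{4. The straight Wilson line.}

The standard nonlocal condensate is $\la W\ra=\la0|\bar q(x)[x,0]q(0)|0\ra$.
We now show that the straight path leads to the same local condensates, up to
explicit $c$-numbers, and we calculate the $x^2$ term of $\la W\ra$.

Take $x^+=x^-=-ia$, so that $\xi=a^2$. The evolution is generated by
$X=\Pi_++\Pi_-$, which is twice the static Hamiltonian and commutes with $U$.
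Its eigenfunctions behave as $p^\beta$ at small $p$ and as $p^{-3}$ at large
$p$ \cite{BU}, so they have finite overlaps with $v_R$ and $v_L$. We define
$$
r_a=e^{-aX}v_R,\qquad l_a=e^{-aX}v_L=Ur_a .
$$
Apply (\ref{power}) to $e_s=\int\frac{dz}{2\pi i}\Gamma(z)(sp)^{-z}$ and move
the contour to $\re z=-\frac12$. The pole at $z=0$ and the Plancherel formula
give $\Pi_+e_s=mv_L+\rho_s$, with $\|\rho_s\|=O(s^{1/2})$. Next, integrate the
identity $\partial_s\,[e^{-(a-s)X}e_s]=e^{-(a-s)X}\Pi_+e_s$, understood in
projection on each eigenfunction of $X$. The result is
$$
r_a=e_a-m\int_0^al_s\,ds-\int_0^ae^{-(a-s)X}\rho_s\,ds .
$$
Here $X>0$, $\|e_a\|=(2a)^{-1/2}$ and $\|l_s\|=\|r_s\|$. Gronwall's inequality,
applied first with a cutoff on the spectrum of $X$, gives
$\|r_a\|=O(a^{-1/2})$. Hence $\|r_a-e_a\|=\|l_a-\chi_a\|=O(a^{1/2})$. One more
iteration yields, in norm and uniformly for bounded $m$,
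\begin{equation}\label{iter}
r_a=e_a-m\!\int_0^a\!\chi_s\,ds+O(a^{3/2}),\qquad
l_a=\chi_a-m\!\int_0^a\!e_s\,ds+O(a^{3/2}).
\end{equation}

Insert $\Sigma^n$ at the point which divides the line as $a=a'+a''$. Since $E$
is bounded, and $\la\chi_s|E^n|\chi_{a''}\ra=\la e_{a''}|E^n|e_s\ra$ by parity
and antisymmetry,
\begin{equation}\label{straight}
\la r_{a'}|E^n|l_{a''}\ra=\la e_{a'}|E^n|\chi_{a''}\ra
-m\left[d_n\Big(\frac{a'}{a''}\Big)+d_n\Big(\frac{a''}{a'}\Big)\right]
+O\Big(\frac{a^2}{\sqrt{a'a''}}\Big),
\end{equation}
where $d_n(t)=\int_0^tds\,\la e_1|E^n|e_s\ra$ does not depend on $m$. So for
every $n$ the straight path gives the condensate (\ref{main}) at $\xi=a'a''$,
plus a $c$-number proportional to $Nm\sigma^n$. The latter vanishes in the
chiral limit. The two cases needed below follow from
\begin{equation}\label{ee}
\la e_a|e_s\ra=\frac1{a+s},\qquad
\la e_a|E|e_s\ra=\frac{m_0^2}2\,\frac{\log(s/a)}{a+s}.
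\end{equation}

We turn to $\la W\ra=-\frac N{2\pi}Q(a)$, where $Q(a)=\la r_{a-s}|l_s\ra$. It
is coupled to the vector part $V(a)=\la r_{a-s}|r_s\ra$; neither depends on
$s$. Write $w_n=-2\pi O_n/N$, taken at $\xi=a^2$. By (\ref{main}), under
$\xi\rightarrow t\xi$,
\begin{equation}\label{scale}
w_0\rightarrow w_0-m\log t,\qquad
w_1\rightarrow w_1-\frac{m_0^2}2\,w_0\log t+\frac{mm_0^2}4\log^2t .
\end{equation}
To leading order, (\ref{iter})--(\ref{scale}) give $Q=w_0+O(a)$ and
$V=1/a+O(1)$.

The next order follows from the equations of motion. Define
$$
h_-(s)=\la r_{a-s}|\Pi_-|l_s\ra,\qquad h_+(s)=\la r_{a-s}|\Pi_+|r_s\ra .
$$
Since $\Pi_-v_L=mv_R$ and $\Pi_+v_R=mv_L$, we have $h_-(0)=mV$ and
$h_+(0)=mQ$. Since $[X,\Pi_\mp]=\pm2E$, we have $h_-'=2\la r_{a-s}|E|l_s\ra$
and $h_+'=-2\la r_{a-s}|E|r_s\ra$. Parity gives $-Q'=h_-(0)+h_-(a)$. A
rescaling of $p$ gives
$\la v_R|e^{-a\Pi_--b\Pi_+}|v_R\ra=\sqrt{b/a}\,V(\sqrt{ab})$, and the
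derivative in $b$ at $b=a$ reads $(aV)'=-2\int_0^ah_+\,ds$. Therefore
\begin{align}
Q'&=-2mV-2\int_0^ads\,\la r_{a-s}|E|l_s\ra,\label{Qeq}\\
(aV)'&=-2amQ+4\int_0^ads\,(a-s)\la r_{a-s}|E|r_s\ra .\label{Veq}
\end{align}

By (\ref{iter}) and (\ref{ee}) the last term in (\ref{Veq}) is
$-m_0^2a+O(a^2)$. Thus
$$
V=\frac1a-a\left[m(w_0+m)+\frac{m_0^2}2\right]+O(a^2).
$$
In (\ref{Qeq}) we use (\ref{straight}), and (\ref{scale}) with
$t=s(a-s)/a^2$. The averages of $\log t$ and $\log^2t$ over $0<s<a$ are $-2$
and $8-\pi^2/3$. The average of $d_1$ is proportional to
$\int_0^\infty ds\,\log s/(1+s)^2=0$. Hence
$$
\int_0^ads\,\la r_{a-s}|E|l_s\ra=a\left[w_1+m_0^2w_0+
mm_0^2\Big(2-\frac{\pi^2}{12}\Big)\right]+O(a^2).
$$
It remains to integrate (\ref{Qeq}), with the help of (\ref{scale}) and the
condition $Q=w_0+O(a)$. We find
\begin{multline}\label{W}
\la W\ra=O_0+\frac{x^2}4\Big\{O_1+\Big(\frac32m_0^2-m^2\Big)O_0\\
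-\frac{Nm}{2\pi}\Big[\Big(3-\frac{\pi^2}{12}\Big)m_0^2-2m^2\Big]\Big\}
+O(|x|^3),
\end{multline}
where $O_0$ and $O_1$ are given by (\ref{qq}) and (\ref{O1}) at
$\mu^2=-4e^{-2\gamma_E}/x^2$. In the chiral limit
\begin{equation}\label{W0}
\la W\ra=-\frac{Nm_0}{\sqrt{12}}\left[1+\frac{m_0^2x^2}8
\left(\log\frac{4e^{-2\gamma_E}}{-m_0^2x^2}+\kappa+3\right)+O(|x|^3)\right].
\end{equation}

These formulae can be tested in a formulation which shares no step with ours.
In the axial gauge a spatial line of length $\tau=\sqrt{-x^2}$ is trivial, and
$Q=\int dp\,e^{ip\tau}\cos\theta(p)$. The angle $\theta$ solves the gap
equation of Bars and Green \cite{BG},
\begin{equation}\label{gap}
p\cos\theta(p)-m\sin\theta(p)=\frac{m_0^2}4\ \pv\int_{-\infty}^\infty dk\,
\frac{\sin[\theta(p)-\theta(k)]}{(p-k)^2}.
\end{equation}
To first order in $m_0^2$ its solution is
$$
\cos\theta=\frac m{\sqrt{p^2+m^2}}+
\frac{m\,m_0^2\;p\ {\rm arsinh}(p/m)}{2(p^2+m^2)^2}.
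$$
The first term gives $2mK_0(m\tau)$, in agreement with (\ref{W}) at $g=0$. The
Fourier transform of the second can be expanded by a Mellin transformation in
$\tau$, using
$$
\int_0^\infty\frac{p^{3-\epsilon}\,{\rm arsinh}\,p}{(1+p^2)^2}\,dp=
2^\epsilon\left[\frac1{\epsilon^2}-\frac12-\frac{\pi^2}{24}+O(\epsilon)\right].
$$
It equals
$$
\frac{m_0^2}{2m}-\frac{m\,m_0^2\tau^2}4\left[\frac{L^2}4+\frac{3L}2+\frac52-
\frac{\pi^2}6\right]+\ldots
$$
Eq.~(\ref{W}), with (\ref{O1}) and $J=\alpha/2+O(\alpha^2)$, gives the same
expression, including both constants.

In the opposite case $m=0$, eq.~(\ref{gap}) implies the tail
$\cos\theta\simeq m_0^2w_0/(4|p|^3)$, where $w_0=\int dp\,\cos\theta$. Splitting
the Fourier integral at $m_0\ll\Lambda\ll1/\tau$, we get
$$
Q\simeq w_0-\tau^2\int_0^\Lambda dp\,p^2\cos\theta+
\frac{m_0^2w_0\tau^2}4\Big(\log\Lambda\tau+\gamma_E-\frac32\Big).
$$
The coefficient of $\log\tau$ agrees with (\ref{W0}). The constant term then
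gives a sum rule for the solution of the nonlinear equation (\ref{gap}) at
$m=0$:
\begin{equation}\label{sum}
\frac{\int_{-\Lambda}^{\Lambda}dp\,p^2\cos\theta}
{\int_{-\infty}^\infty dp\,\cos\theta}=
\frac{m_0^2}4\left(\log\frac{4\Lambda^2}{m_0^2}+\kappa\right)+o(1),\qquad
\Lambda\rightarrow\infty .
\end{equation}

\sect{5. Conclusion and Outlook.}

The condensates $\la\bar q(D^2)^k\Sigma^nq\ra$ of the 't Hooft model are given,
for all $k$, $n$ and $m$, by (\ref{Dk}) and (\ref{main}). Their point-split
versions on a light-like path are given at all distances by (\ref{all}). The
known chiral condensate is the first Taylor coefficient of the generating
function. The factorized formula (\ref{CZ}) is replaced by the quadratic
relation (\ref{quad}), and no pole in the quark mass remains.

This bears on the puzzle of \cite{Lessons}. The conflict between the spectrum
and the singular values (\ref{CZ}) needs no appeal to asymptotic series,
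because those values are not the condensates of the theory. In particular the
scalar part of the heavy-light correlator, eq.~(\ref{W0}), contains no scale of
order $m_0^3/m$.

There is also a lesson for models of the four-dimensional vacuum. Even at
$N=\infty$, and with no propagating gluons, the mixed condensates do not form a
geometric progression. Large $N$ factorization applies to products of color
singlets, and it does not justify factorizing the fields inside a single quark
bilinear.

For the straight line we have gone only as far as $x^2$. The higher terms
require insertions of $E$ at several points of the line, and we have not summed
them. Doing so would amount to an explicit solution of (\ref{gap}). Meanwhile
the sum rule (\ref{sum}) can be compared with the existing numerical solutions
of that equation \cite{Jia}. It would also be interesting to extend
(\ref{main}) to the background electric field of \cite{AKM}.

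\begin{thebibliography}{99}
\bibitem{Hooft} G.~'t Hooft, Nucl. Phys. {\bf B75} (1974) 461.
\bibitem{CCG} C.~G.~Callan, N.~Coote and D.~J.~Gross,
Phys. Rev. {\bf D13} (1976) 1649.
\bibitem{BSW} R.~C.~Brower, W.~L.~Spence and J.~H.~Weis,
Phys. Rev. {\bf D19} (1979) 3024.
\bibitem{BG} I.~Bars and M.~B.~Green, Phys. Rev. {\bf D17} (1978) 537.
\bibitem{ARZ} A.~R.~Zhitnitsky, Phys. Lett. {\bf B165} (1985) 405.
\bibitem{Burk} M.~Burkardt, hep-ph/9409333;
Phys. Rev. {\bf D53} (1996) 933, hep-ph/9509226.
\bibitem{CZ} B.~Chibisov and A.~R.~Zhitnitsky, hep-ph/9502258;
Phys. Lett. {\bf B362} (1995) 105.
\bibitem{Lessons} A.~R.~Zhitnitsky, {\it Lessons from
$QCD_2(N\rightarrow\infty)$: vacuum structure, asymptotic series, instantons
and all that}, hep-ph/9510366.
\bibitem{BU} M.~Burkardt and N.~Uraltsev, {\it Analytical heavy quark
expansion in the 't Hooft model}, hep-ph/0005278.
\bibitem{BLT} M.~Burkardt, F.~Lenz and M.~Thies, {\it Chiral condensate and
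short-time evolution of $QCD_{1+1}$ on the light-cone}, hep-th/0201235.
\bibitem{Saz} H.~Sazdjian, {\it Spectral properties of the gauge invariant
quark Green's function in two-dimensional QCD}, arXiv:1003.5099.
\bibitem{FLZ} V.~A.~Fateev, S.~L.~Lukyanov and A.~B.~Zamolodchikov,
J. Phys. {\bf A42} (2009) 304012.
\bibitem{LSS} A.~Litvinov, E.~Shestopalov and N.~Slavnov, {\it FLZ
integrability in the 't Hooft model}, arXiv:2611.21787.
\bibitem{AKM} A.~Artemev, A.~Katsevich and P.~Meshcheriakov, {\it 't Hooft
meets tHeta: solving $QCD_2$ in an electric field}, arXiv:2612.49196.
\bibitem{MR} S.~V.~Mikhailov and A.~V.~Radyushkin,
Phys. Rev. {\bf D45} (1992) 1754.
\bibitem{GG} R.~Gopakumar and D.~J.~Gross, {\it Mastering the master field},
hep-th/9411021.
\bibitem{Jia} Y.~Jia, S.~Liang, L.~Li and X.~Xiong, {\it Solving the
Bars-Green equation for moving mesons in two-dimensional QCD},
arXiv:1708.09379.
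\end{thebibliography}

\end{document}
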